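\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\Br}{Br} \DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prin}{Prin} \DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\parskip=10pt plus 2pt minus 2pt

\title{Brauer Groups with Prescribed Ulm Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every reduced abelian torsion group is the reduced part of the Brauer group of a field, and we study how large the divisible part must be. In particular, for a countable unbounded reduced $p$-group $R$, the group $R\oplus\Q_p/\Z_p$ is a Brauer group if and only if $p$ is odd.
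\end{abstract}


\maketitle

\section*{Introduction}

The Brauer group of a field is an abelian torsion group, and it is an old problem to decide which abelian torsion groups $A$ arise in this way. Each primary component $A_p$ is the direct sum of its divisible subgroup $D(A_p)$ and a reduced group, which in the countable case is classified by its Ulm invariants. Brumer and Rosen \cite{BR} conjectured that a nonzero $\Br(F)_p$ is never reduced unless it has exponent 2, and Merkurjev \cite{M1} proved this for $p=2$ and $p=3$. Confirming a conjecture of Fein and Schacher, he also showed that every divisible torsion group is a Brauer group \cite{M2}. The reduced part has been computed for particular fields, notably rational and certain genus zero function fields over global fields \cite{FSS1,FSS2,SS}. To our knowledge, however, it has remained open which reduced groups occur, and to what extent the condition of Brumer and Rosen is sufficient.

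We answer the first question completely and the second for a large class of groups. The rank $\rk A$ of a $p$-group $A$ is the dimension of its socle $A[p]$. We call $A$ \emph{full} if $\rk p^nA=|A|$ for all $n\ge0$. A countable $p$-group is full unless it is the sum of a bounded group and a divisible group of finite rank.

\begin{theorem*}
Let $A$ be an abelian torsion group whose nonzero primary components are full. Suppose that
\begin{enumerate}[\indent (a)]
\item $D(A_p)\ne0$ for every odd $p$ with $A_p\ne0$; and
\item $\rk D(A_2)\ge\rk(2A_2/4A_2)$.
\end{enumerate}
Then $A\cong\Br(F)$ for some field $F$ of characteristic zero.

Conversely, if $A$ is the Brauer group of a field, then \textup{(a)} holds at $p=3$ and $p=5$, and \textup{(b)} holds if $A_2$ is countable.
\end{theorem*}

Thus the Ulm invariants and Ulm lengths of Brauer groups obey no restrictions beyond those of group theory. More precisely, we obtain

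\begin{corollary*}
Every reduced abelian torsion group is isomorphic to $\Br(F)/D(\Br(F))$ for some field $F$.

Let $R$ be a countable unbounded reduced $p$-group and $D$ a nonzero countable divisible $p$-group. If $p$ is odd, then $R\oplus D$ is a Brauer group. If $p=2$, then it is a Brauer group if and only if $D$ has infinite rank.
\end{corollary*}

The necessity of (b) is a new obstruction, while that of (a) at 3 and 5 is essentially due to Merkurjev \cite{M1} and Matzri \cite{Mat}. We do not obtain a classification of all Brauer groups. The necessity of (a) for $p\ge7$ is part of the Brumer-Rosen conjecture, which we do not prove, and we leave open both the groups that are not full and the necessity of (b) for uncountable groups.

Our method comes from Sonn and Swallow \cite{SS}. They pass from a genus zero field to a constant extension where it becomes rational. There the multiplicative group is made up of constants, a monomial and prime polynomials, and they read off heights from the triangular Galois action on these pieces. Divisibility is supplied by the cyclotomic $\Z_2$-extension. We reverse the procedure, choosing the Galois action on a ring of Laurent polynomials so as to raise the height of one given character. The prime polynomials then contribute only cyclic summands. Transfinite repetition produces a prescribed character group, which becomes a Brauer group over a field of Laurent series.

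Several other ideas are borrowed. Towers of generic splitting fields are used as in \cite{M2}. Twisted group rings and the splitting of divisors by Hilbert's Theorem 90 belong to the theory of tori and generic extensions \cite{CS,Sa}, and May \cite{May} used group rings in the analogous problem for multiplicative groups. Heights of characters of general fields were studied in \cite{FSaS}.

Section~\ref{se:prelim} describes character groups by Galois modules. Section~\ref{se:heights} shows how to prescribe them, and section~\ref{se:realize} converts them into Brauer groups. The obstruction is found in section~\ref{se:finite}, and section~\ref{se:proof} assembles the proof of the Main Theorem.

\section{Preliminaries}\label{se:prelim}

We write $\X(k)=H^1(k,\Q/\Z)$ for the character group of a field $k$. Throughout, $p$ is a prime, $q=p$ if $p$ is odd, and $q=4$ if $p=2$.

A $p$-group is \emph{$\Sigma$-cyclic} if it is a direct sum of cyclic groups. We use three facts from \cite{Fu}. A subgroup of a $\Sigma$-cyclic group is $\Sigma$-cyclic. A bounded pure subgroup is a direct summand. A $p$-group $A$ with $A/pA$ finite is the direct sum of a divisible group and a finite group. The last fact holds equally for torsion modules over $\F_p[[T]]$.

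\subsection{Full Groups}\

\begin{lemma}\label{le:full}
Let $B$ be a full $p$-group. Then $B$ is the union of subgroups $B_0\subset B_1\subset\cdots$ such that, for each $i$, every $\Sigma$-cyclic $p$-group of cardinality at most $|B|$ is isomorphic to a subgroup of $B_{i+1}$ meeting $B_i$ trivially. If $p=2$ and $B[2]\subset2B$, then also $B_i[2]\subset2B_i$.
\end{lemma}

\begin{proof}
The cardinal $\kappa=|B|$ is infinite, and each $(p^nB)[p]$ has dimension $\kappa$. By transfinite induction choose linearly independent elements $z_{i,n,\alpha}\in(p^nB)[p]$ for $i\ge1$, $n\ge0$ and $\alpha<\kappa$. Dividing $z_{i,n,\alpha}$ by $p^n$, we obtain a subgroup $\bigoplus_{i\ge1}Q_i$ of $B$ in which each $Q_i$ is a direct sum of $\kappa$ copies of every cyclic $p$-group.

Write a divisible hull of $B$ as $H=\bigoplus_{i\ge0}H_i$, where $H_i$ is a divisible hull of $Q_i$ for $i\ge1$. Set $B_i=B\cap(H_0\oplus\dots\oplus H_i)$. Then $Q_{i+1}\subset B_{i+1}$ and $Q_{i+1}\cap B_i=0$. Finally, $H[p]=B[p]$, so for $p=2$ the hypothesis $B[2]\subset2B$ gives $H[4]\subset B$, and the last assertion follows.
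\end{proof}

\subsection{$\Z_p$-Extensions}\label{se:zp}\

Let $K/F$ be a $\Z_p$-extension of fields of characteristic not $p$. Let $g$ be a topological generator of its group $G$, and put $T=g-1$ and $V=K^*/K^{*p}$. Since $G$ has cohomological dimension 1, the Hochschild-Serre spectral sequence gives exact sequences
\begin{gather}
0\to V/TV\to\Br(F)[p]\to\Br(K)[p]^G\to0,\label{eq:hs1}\\
0\to\Br(K/F)\to\Br(F)_p\to\Br(K)_p^G\to0.\label{eq:hs2}
\end{gather}
The group $\Br(K/F)$ is divisible, as in the last step of \cite{SS}: its elements are the cyclic classes $(\chi,a)$ with $a\in F^*$ and $\chi$ in the divisible group $\Hom(G,\Q_p/\Z_p)$.

\subsection{The Character Group of $k$}\

For the rest of this section and in section~\ref{se:heights}, let $G=1+q\Z_p$. Let $u$ be the integer $1+q$, and write $g$ for $u$ regarded as a generator of $G$. Put $T=g-1$ and $G_n=G^{p^n}$.

By a \emph{module} we mean a torsion-free $\Z_{(p)}$-module with a discrete action of $G$. A module $M$ is \emph{coflasque} if $H^1(G_n,M)=0$ for all $n\ge0$. Equivalently, all the maps $M^{G_n}\to(M/pM)^{G_n}$ are onto. A \emph{permutation module} is a direct sum of modules $P_n=\Z_{(p)}[G/G_n]$, and it is coflasque. An exact sequence $0\to M\to M'\to P\to0$ splits if $M$ is coflasque and $P$ is a permutation module, because the generator of $P_n$ lifts to an element fixed by $G_n$. The same then holds if $P$ is a direct summand of a permutation module.

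Since $g$ has finite orbits, $g-u$ is bijective on $M\otimes\Q$. Hence
\begin{equation}\label{eq:y}
\Y(M):=M/(g-u)M\cong\{x\in M\otimes\Q/\Z: gx=ux\},
\end{equation}
and $\Y$ is an exact functor from modules to $p$-groups. The group $\Y(P_n)=\Z_{(p)}/(u^{p^n}-1)$ is cyclic of order $qp^n$. Thus $\Y$ takes permutation modules and their direct summands to $\Sigma$-cyclic groups.

Let $\Gamma\subset\Z_p^*$ be $G$ if $p=2$, and $\langle\iota\rangle\times G$ with $\iota=-1$ if $p$ is odd. A field $k$ of characteristic zero is \emph{admissible} if the image of its $p$-adic cyclotomic character is $\Gamma$. Then $\tilde k=k(\mu_{p^\infty})$ has Galois group $\Gamma$ over $k$.

For a discrete $\Gamma$-module $L$, let $L^\flat$ be the quotient of $L\otimes\Z_{(p)}$ by its torsion if $p=2$, and the $(-1)$-eigenspace of $\iota$ on this quotient if $p$ is odd. This operation preserves short exact sequences whose last term is torsion-free. If $\Gamma$ permutes a basis of $L$, then $L^\flat$ is a permutation module. For admissible $k$ we set
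\begin{equation*}
M(k)=(\tilde k^*)^\flat,\qquad \Y(k)=\Y(M(k)).
\end{equation*}
Both commute with directed unions of admissible fields.

\begin{lemma}\label{le:kummer}
Let $k$ be admissible.
\begin{enumerate}
\item The module $M(k)$ is coflasque. After multiplication by an integer prime to $p$, any element of $M(k)^{G_n}$ is represented by some $b\in\tilde k^*$ which is fixed by $G_n$ and, for odd $p$, satisfies $\iota(b)=b^{-1}$.
\item $\X(k)_p\cong\Q_p/\Z_p\oplus\Y(k)$.
\item If $p=2$, then $\Br(\tilde k/k)$ is divisible of rank $\rk(\Y(k)/2\Y(k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torsion subgroup of $\tilde k^*\otimes\Z_{(p)}$ is $\mu_{p^\infty}$. As $g^{p^n}-1$ is surjective on it, $H^i(G_n,\mu_{p^\infty})=0$ for $i\ge1$. Hence $M(k)$ is coflasque by Theorem 90, and its $G_n$-invariants lift to $(\tilde k^{G_n})^*\otimes\Z_{(p)}$. To finish (1), clear denominators and, for odd $p$, replace $b$ by $b/\iota(b)$.

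Since $H^2(\Gamma,\Q_p/\Z_p)=0$, restriction maps $\X(k)_p$ onto $\X(\tilde k)_p^\Gamma$, with divisible kernel $\Hom(\Gamma,\Q_p/\Z_p)\cong\Q_p/\Z_p$. By Kummer theory, $\X(\tilde k)_p^\Gamma$ is the subgroup of $\tilde k^*\otimes\Q_p/\Z_p$ on which $\Gamma$ acts by the cyclotomic character. This is $\Y(k)$ by \eqref{eq:y}, which proves (2).

For (3), apply section~\ref{se:zp} to $\tilde k/k$. Here $V=M(k)/2M(k)$, so $V/TV=\Y(k)/2\Y(k)$.
\end{proof}

\section{Prescribing Heights in $\X(k)$}\label{se:heights}

Let $k\subset k'$ be admissible fields, and let $E$ be a $p$-group containing $\Y(k)$. We say that $k'$ \emph{realizes} $E$ if there is an isomorphism $\Y(k')\cong E\oplus C$, with $C$ $\Sigma$-cyclic, under which $\Y(k)\to\Y(k')$ becomes the inclusion of $\Y(k)$ in $E$.

\subsection{Enlarging $\Y(k)$}\

\begin{proposition}\label{pr:enlarge}
Let $k$ be admissible and $E$ a $p$-group containing $\Y(k)$. If $p=2$, suppose that $E[2]\subset2E$. Then $E$ is realized by a field $k'$ with $|k'|\le\max(|k|,|E|)$.
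\end{proposition}

The first lemma is a form of the fact that Theorem 90 forces cyclic summands of power class groups to have $p$-power length; compare \cite{MSS}. We put $\nu_n=(g^{p^{n+1}}-1)/(g^{p^n}-1)\in\Z[g]$.

\begin{lemma}\label{le:length}
Let $M$ be coflasque, and suppose that $b\in M^{G_{n+1}}$ satisfies $T^{p^{n+1}-1}b\in pM$. Then $b\in M^{G_n}+TM$.
\end{lemma}

\begin{proof}
Let $\tau=(g^{p^n}-1)/(g-1)$. The norm $\nu_n\tau$ of $G/G_{n+1}$ is congruent to $T^{p^{n+1}-1}$ modulo $p$. Hence $\nu_n\tau b=pa$, where $a\in M^G$ because $M$ is torsion-free. Then $\nu_n(\tau b-a)=0$. Since $H^1(G_n,M)=0$, there is $f\in M$ with
\begin{equation*}
\tau b-a=(g^{p^n}-1)f=\tau Tf.
\end{equation*}
Applying $T$ gives $(g^{p^n}-1)(b-Tf)=0$.
\end{proof}

For a $p$-group $Y$ and $x\in Y$, let $Y\langle x/p\rangle$ be the group obtained by adjoining a generator $y$ with the single relation $py=x$. It contains $Y$ with index $p$. Up to isomorphism over $Y$, it depends only on the subgroup of $Y/pY$ generated by $x$.

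\begin{lemma}\label{le:pushout}
Let $M$ be coflasque and $x\in\Y(M)\setminus p\Y(M)$. Choose $b\in M^{G_n}$ representing $x$ modulo $p\Y(M)$, with $n$ as small as possible, and let
\begin{equation*}
M'=(M\oplus P_{n+1})/\Z_{(p)}[g]\cdot(b,-\nu_n).
\end{equation*}
Then $M'$ is a coflasque module and $\Y(M')\cong\Y(M)\langle x/p\rangle$ over $\Y(M)$.
\end{lemma}

\begin{proof}
Since $\nu_nP_{n+1}\cong P_n$ and $b$ is fixed by $G_n$, the map $M\to M'$ is injective. Its cokernel $\Z_{(p)}[g]/(\nu_n)$ is torsion-free. Let $y$ be the generator of $P_{n+1}$. By exactness of $\Y$, the group $\Y(M')$ is obtained from $\Y(M)$ by adjoining $y$ with the relation $\nu_n(u)y=b$. As $\nu_n(u)$ is $p$ times a unit, this is $\Y(M)\langle x/p\rangle$.

Denote reduction modulo $p$ by a bar, so that $\Y(M)/p\Y(M)=\bar M/T\bar M$. We claim that
\begin{equation}\label{eq:pure}
T^{p^n-1}\bar b\notin T^{p^n}\bar M.
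\end{equation}
Otherwise some $\bar c\in\bar b+T\bar M$ is killed by $T^{p^n-1}$. If $n=0$, this says that $x\in p\Y(M)$. If $n>0$, then $\bar c$ is fixed by $G_n$ and so lifts to $c\in M^{G_n}$. By Lemma~\ref{le:length}, $c\in M^{G_{n-1}}+TM$, contrary to the choice of $n$.

By \eqref{eq:pure}, $\bar b$ generates a free submodule of $\bar M/T^{p^n}\bar M$ over the self-injective ring $\F_p[T]/(T^{p^n})=\bar P_n$. Hence $\bar M=W\oplus\bar P_n\bar b$ for some $G$-stable $W$, and therefore $\bar M'=W\oplus\bar P_{n+1}$. For every $r$, the $G_r$-invariants of these two summands lift to $M^{G_r}$ and to $P_{n+1}^{G_r}$, respectively. Thus $M'$ is coflasque.
\end{proof}

\begin{lemma}\label{le:step}
Let $k$ be admissible. Each of the groups $\Y(k)\oplus\Z/q\Z$ and $\Y(k)\langle x/p\rangle$, for $x\in\Y(k)\setminus p\Y(k)$, is realized by a finitely generated extension of $k$.
\end{lemma}

\begin{proof}
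Given $x$, choose $n$ and $b$ as in Lemma~\ref{le:pushout}. After multiplying $x$ and $b$ by an integer prime to $p$, we may represent $b$ as in Lemma~\ref{le:kummer}(1). Let
\begin{equation*}
S=\tilde k\,[\,y_j^{\pm1}: j\in\Z/p^{n+1}\Z\,]\Big/
\Big(\prod_{i=0}^{p-1}y_{j+ip^n}-g^j(b)\ :\ 0\le j<p^n\Big).
\end{equation*}
This is a ring of Laurent polynomials in $(p-1)p^n$ variables over $\tilde k$. Extend the action of $\Gamma$ to $S$ by $g(y_j)=y_{j+1}$ and, for odd $p$, $\iota(y_j)=y_j^{-1}$. The action is discrete, and $(S^*)^\flat$ is the module $M'$ of Lemma~\ref{le:pushout}.

For the group $\Y(k)\oplus\Z/q\Z$, take instead $S=\tilde k[y^{\pm1}]$, with $g(y)=y$ and, for odd $p$, $\iota(y)=y^{-1}$. Then $M'=(S^*)^\flat$ is $M(k)\oplus P_0$. In both cases $M'$ is coflasque and $\Y(M')$ is the required group.

Let $k'$ be the fixed field of $\Gamma$ in the fraction field of $S$. By Galois descent, that fraction field is $k'\otimes_k\tilde k$. So $k'$ is admissible and finitely generated over $k$, and the fraction field is $\tilde k'$. Since $S$ is factorial, $\tilde k'^*/S^*$ is free on the prime divisors of $S$, which $\Gamma$ permutes. Hence $M(k')/M'$ is a permutation module $P$. It follows that $M(k')\cong M'\oplus P$ and $\Y(k')\cong\Y(M')\oplus\Y(P)$.
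\end{proof}

\begin{remark*}
For $p=2$ and $n=0$ the action is $g(y_0)=b/y_0$. Then $k'$ is a genus zero extension of $k$ split by the first layer of the cyclotomic $\Z_2$-extension, which is the kind of extension studied in \cite{SS}.
\end{remark*}

\begin{proof}[Proof of Proposition~\ref{pr:enlarge}]
We choose a well-ordered chain of subgroups $E_\alpha$ from $\Y(k)$ to $E$, taking unions at limit ordinals. Suppose $E_\alpha\ne E$. If some $z\in E[p]$ lies outside $E_\alpha$, then $z$ belongs to a cyclic subgroup of $E$ of order $q$. Adding this subgroup gives $E_{\alpha+1}=E_\alpha\oplus\Z/q\Z$. Otherwise we add an element $y\notin E_\alpha$ with $x=py\in E_\alpha$. Then $E_{\alpha+1}=E_\alpha\langle x/p\rangle$, and $x\notin pE_\alpha$ because $E[p]\subset E_\alpha$.

We now construct a chain of admissible fields $k_\alpha$, starting from $k$, with compatible decompositions
\begin{equation*}
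\Y(k_\alpha)=E_\alpha\oplus\bigoplus_{\beta<\alpha}C_\beta,
\end{equation*}
where each $C_\beta$ is $\Sigma$-cyclic. At a limit ordinal take the union. At a successor apply Lemma~\ref{le:step}, noting that $x\notin pE_\alpha$ implies $x\notin p\Y(k_\alpha)$. The last field realizes $E$, and there are at most $|E|$ steps.
\end{proof}

\subsection{Splitting $\Br(k)$}\

\begin{proposition}\label{pr:split}
Let $k$ be admissible. There is a field $k'$ realizing $\Y(k)$, with $|k'|=|k|$, such that every $\beta\in\Br(k)$ of prime order $\ell$ is split by $k'$ or, in the case $\ell=p=2$, by $\tilde k'$.
\end{proposition}

\begin{proof}
By a transfinite induction as above, it suffices to treat a single class $\beta$ which is not already split as required. Let $Z$ be a Severi-Brauer variety of $\beta$. The field $k'=k(Z)$ is admissible and splits $\beta$. Over $\tilde k$ we have exact sequences of $\Gamma$-modules
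\begin{gather*}
0\to\tilde k^*\to\tilde k'^*\to\Prin\to0,\\
0\to\Prin\to\Div(Z_{\tilde k})\to\Pic(Z_{\tilde k})\to0.
\end{gather*}
For any field $L\supset k$, the degree identifies $\Pic(Z_L)$ with $e\Z$, where $e$ is the order of $\beta_L$ \cite[\S5.4]{GS}. In particular $\Gamma$ acts trivially on $\Pic(Z_{\tilde k})$.

If $p$ is odd, then $\Pic(Z_{\tilde k})^\flat=0$, so $\Prin^\flat=\Div(Z_{\tilde k})^\flat$. If $p=2$, then $\beta$ still has order $\ell$ over $\tilde k$: by assumption if $\ell=2$, and because $\Gamma$ is a pro-2-group if $\ell$ is odd. Hence a divisor defined over $k$ generates $\Pic(Z_{\tilde k})$, and the second sequence splits.

In either case $\Prin^\flat$ is a direct summand of a permutation module. Therefore $M(k')\cong M(k)\oplus\Prin^\flat$, and $k'$ realizes $\Y(k)$.
\end{proof}

\section{Realizing Brauer Groups}\label{se:realize}

\subsection{Primary Groups}\

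\begin{proposition}\label{pr:primary}
Let $B$ be a full $p$-group, with $B[2]\subset2B$ if $p=2$. Then there is a field $F$ of characteristic zero with $\Br(F)\cong B\oplus D$, where $D$ is a divisible $p$-group of rank $1$ if $p$ is odd, and of rank $1+\rk(B/2B)$ if $p=2$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is procyclic. Choose an automorphism of $\bar\Q$ whose cyclotomic character generates $\Gamma$. Its fixed field is admissible with procyclic absolute Galois group, so its group $\Y$ is zero by Lemma~\ref{le:kummer}(2).

Take subgroups $B_i$ as in Lemma~\ref{le:full}. We construct admissible fields $k_0\subset k_1\subset\cdots$ of cardinality at most $|B|$, with $\Y(k_i)=B_i\oplus C_i$ and $C_i$ $\Sigma$-cyclic. Proposition~\ref{pr:enlarge}, applied to the field just found, gives $k_0$. Given $k_i$, Proposition~\ref{pr:split} yields a field $k_i'$ with $\Y(k_i')=B_i\oplus C_i'$, where $C_i'$ is $\Sigma$-cyclic of cardinality at most $|B|$. By Lemma~\ref{le:full}, the inclusion $B_i\subset B_{i+1}$ extends to an embedding $\Y(k_i')\to B_{i+1}$. Let $k_{i+1}\supset k_i'$ realize $B_{i+1}$.

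The map $\Y(k_i)\to\Y(k_{i+1})$ is the inclusion on $B_i$ and has its image in $B_{i+1}$. Hence the union $k$ of the $k_i$ has $\Y(k)=B$, and
\begin{equation}\label{eq:xk}
\X(k)_p\cong B\oplus\Q_p/\Z_p.
\end{equation}
A class of prime order in $\Br(k)$ comes from a class of the same order over some $k_i$. So if $p$ is odd, $\Br(k)=0$. If $p=2$, the divisible subgroup $\Br(\tilde k/k)$ contains all classes of prime order and therefore equals $\Br(k)$. Its rank is $\rk(B/2B)$ by Lemma~\ref{le:kummer}(3).

By Witt's theorem, $(\beta,\chi)\mapsto\beta+(\chi,t)$ is an isomorphism from $\Br(k)\oplus\X(k)$ to $\Br(k((t)))$ \cite[\S6.3]{GS}. Restriction to $k((t^{1/m}))$ is the identity on the first summand and multiplication by $m$ on the second. Thus $F=\bigcup_{p\nmid m}k((t^{1/m}))$ has $\Br(F)\cong\Br(k)\oplus\X(k)_p$, as required.
\end{proof}

\begin{remark*}
For odd $p$, a field with a cyclic extension of degree $p$ has a $\Z_p$-extension \cite{Wh}. Together with \eqref{eq:xk}, this shows for every odd $p$ that a full $p$-group is of the form $\X(k)_p$ if and only if it is not reduced.
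\end{remark*}

\subsection{Direct Sums}\

The next result is an elementary counterpart of the realization of free products of absolute Galois groups \cite{Ko}.

\begin{proposition}\label{pr:sum}
Let $F_i$ be countably many fields of characteristic zero such that, for each prime $p$, only finitely many $\Br(F_i)_p$ are nonzero. Then $\bigoplus_i\Br(F_i)$ is the Brauer group of a field of characteristic zero.
\end{proposition}

\begin{proof}
Let $\kappa$ be an infinite cardinal bounding every $|\Br(F_i)|$. Let $\Omega_i$ be the field of Hahn series over $F_i$ with exponents in an ordered $\Q$-vector space of dimension greater than $\kappa$. It is henselian, of cardinality greater than $\kappa$, and it has the same absolute Galois group and Brauer group as $F_i$. Over a henselian valued field, \'etale morphisms induce local homeomorphisms on rational points, and smooth morphisms induce open maps \cite[\S3.1]{GGM}.

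We consider fields $F$ of cardinality at most $\kappa$, equipped with an embedding into each $\Omega_i$. Since $\Br(F)$ is torsion, the hypothesis shows that restriction defines a map
\begin{equation*}
r_F\colon\Br(F)\to\bigoplus_i\Br(\Omega_i).
\end{equation*}

Let $Z$ be a smooth geometrically integral $F$-variety, with an Azumaya algebra $\mathcal A$ and points $z_i\in Z(\Omega_i)$. We claim that the embeddings extend to $F(Z)$ so that $r_{F(Z)}(\mathcal A)=(\mathcal A(z_i))_i$. The scheme of isomorphisms between $\mathcal A$ and the constant algebra $\mathcal A(z_i)$ is smooth over $Z_{\Omega_i}$, so $\mathcal A(z)\cong\mathcal A(z_i)$ for all $z$ near $z_i$. Choose \'etale coordinates at $z_i$ defined over $F$. Nonempty open subsets of $\Omega_i$ have more than $\kappa$ elements, so some such $z$ has coordinates algebraically independent over $F$. This point gives the required embedding $F(Z)\to\Omega_i$.

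We apply the claim in two ways. First, let $\alpha\in\Br(\Omega_j)$ be represented by an algebra of degree $n$. Embed $\mathrm{PGL}_n$ in some $\mathrm{GL}_m$, let $Z=\mathrm{GL}_m/\mathrm{PGL}_n$, and let $\mathcal A$ be the algebra of the torsor $\mathrm{GL}_m\to Z$. By Theorem 90 every algebra of degree $n$ over $\Omega_j$ is a fiber of $\mathcal A$. Choose $z_j$ with $\mathcal A(z_j)=\alpha$, and let $z_i$ be the base point for $i\ne j$. Then $\alpha$ lies in the image of $r_{F(Z)}$. Starting from $\Q$, in at most $\kappa$ such steps we make $r_F$ surjective.

Second, if $\beta\in\ker r_F$, a Severi-Brauer variety $Z$ of $\beta$ has a point over every $\Omega_i$, and we may pass to $F(Z)$, which splits $\beta$. Do this for all $\beta\in\ker r_F$, and repeat the process countably many times. For the union of these fields, $r_F$ is bijective.
\end{proof}

\section{Divisible Subgroups of Finite Rank}\label{se:finite}

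\begin{proposition}\label{pr:finite}
Let $F$ be any field, and suppose that $D(\Br(F)_p)$ has finite rank $s$.
\begin{enumerate}
\item If $p=2$, then $2\Br(F)_2$ has finite rank.
\item If $p\in\{3,5\}$ and $s=0$, then $\Br(F)_p=0$.
\end{enumerate}
\end{proposition}

We include (2), which is essentially known, because it follows quickly from the same lemmas.

\subsection{Notation}\

In characteristic $p$ the group $\Br(F)_p$ is divisible \cite[Ch.~9]{GS}, so we assume that the characteristic is not $p$.

Suppose that $L$ is a field with $\mu_{p^\infty}\subset L(\mu_q)$. By Kummer theory and the Merkurjev-Suslin theorem \cite{MS}, the groups $\X(L(\mu_q))_p$ and $\Br(L(\mu_q))_p$ are divisible. The degree of $L(\mu_q)/L$ divides $p-1$ or 2, so corestriction shows that $2\X(L)_p$ and $2\Br(L)_p$ are divisible. This proves Proposition~\ref{pr:finite} when $F(\mu_{p^\infty})/F$ is finite.

Otherwise let $K\subset F(\mu_{p^\infty})$ be the cyclotomic $\Z_p$-extension of $F$, with $G$, $T$ and $V$ as in section~\ref{se:zp}. Then $\mu_{p^\infty}\subset K(\mu_q)$, so the groups
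\begin{equation*}
X=2\X(K)_p,\qquad B=2\Br(K)_p
\end{equation*}
are divisible. Put $N=X[p]$. We write cup products by juxtaposition; thus $NV$ is the subgroup of $\Br(K)[p]$ generated by products of elements of $N$ and $V$.

By \eqref{eq:hs2}, the preimage of $D(B^G)$ in $\Br(F)_p$ is divisible, so $\rk D(B^G)\le s$. By \eqref{eq:hs1}, $V/TV\cong\Br(K/F)[p]$ has dimension at most $s$. Hence, as $\F_p[[T]]$-modules,
\begin{equation*}
V=U\oplus V_0,\qquad TU=U,\quad V_0\text{ finite},
\end{equation*}
and $V_0=0$ if $s=0$. A discrete $T$-divisible $\F_p[[T]]$-module is a direct sum of copies of the coinduced module $C(G,\F_p)$. Its tensor product with any discrete $\F_p[G]$-module, under the diagonal action, is again coinduced and so is $T$-divisible.

\subsection{The Subgroup $NU$}\

\begin{lemma}\label{le:nu}
The group $(NU)^G$ is finite. If $s=0$, then $NV=0$.
\end{lemma}

\begin{proof}
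Let $\Lambda=\Z_p[[T]]$, and denote Pontryagin duals by ${}^\vee$. The injective discrete $p$-primary $G$-modules are the direct sums of copies of $\Lambda^\vee$. By duality and Nakayama's lemma, $J$ is injective if and only if $pJ=J$ and $TJ[p]=J[p]$.

Let $I=K^*\otimes\Q_p/\Z_p$, so that $I[p]$ is a quotient of $V$, and let $J$ be an injective hull of $I$. As $I$ is divisible, $(J/I)[p]=J[p]/I[p]$. Hence $J/I$ is injective. Since $I[p]^G=J[p]^G$, its socle is $I[p]/TI[p]$, which is finite. Thus $J/I\cong(\Lambda^\vee)^m$ for some finite $m$.

The projection $d\colon J\to J/I$ is given by a matrix over $\Lambda$ with $m$ rows. It is surjective on $p$-torsion, so some $m\times m$ minor $\lambda$ is nonzero modulo $p$. Cramer's rule gives $\sigma\colon J/I\to J$ with $d\sigma=\lambda$. Then $h=\lambda-\sigma d$ maps $J$ into $I$ and restricts to $\lambda$ on $I$. Since $\lambda U=U$, the group $h(J[p])$ contains the image of $U$ in $I[p]$.

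Write $\hat J=\Hom(\Q_p/\Z_p,J)$, and similarly $\hat I$. The quotient $\hat I/p^n\hat I$ is $K^*$ modulo $p^n$th powers and roots of unity. Since $X$ is divisible, it pairs trivially with roots of unity. Cyclic algebras therefore define $G$-homomorphisms
\begin{equation*}
X\otimes\hat J\xrightarrow{1\otimes h}X\otimes\hat I\to B.
\end{equation*}
The image $B'$ of the composite contains $NU$. Its source is discrete and divisible, with $T$-divisible $p$-torsion $N\otimes J[p]$, and so is injective. Hence $B'^\vee$ embeds in a product of copies of $\Lambda$.

Suppose that the projection of $B'^\vee$ to some $r$ of the factors has $\Lambda$-rank $r$. The coinvariants of that projection have $\Z_p$-rank at least $r$, so $r\le\rk D(B^G)\le s$. For a maximal such set of factors the projection is injective. Thus $B'^\vee$ embeds in $\Lambda^s$. It follows that $B'[p]^G$ is finite, and that $B'=0$ if $s=0$.
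\end{proof}

\subsection{Sums of Squares}\

Now let $p=2$. For a field $L$ of characteristic zero, write $H^n(L)=H^n(L,\Z/2\Z)$, and let $\rho\in H^1(L)$ be the class of $-1$. Then $a^2=\rho a$ for $a\in H^1(L)$. Let $S_j(L)$ be the kernel of $\rho^j$ on $H^1(L)$. We use the following results.
\begin{enumerate}[\indent (i)]
\item The ring $H^*(L)$ is generated in degree one \cite{Vo}.
\item The group $S_j(L)$ consists of the classes of nonzero sums of $2^j$ squares, and the kernel of $\rho^j$ on $H^2(L)$ is $S_j(L)H^1(L)$ \cite{OVV}.
\item A class vanishing over every real closure of $L$ is killed by a power of $\rho$ \cite{Ar}.
\end{enumerate}
For $a\in S_{j+1}(L)$ there are $d,e\in S_j(L)$ with
\begin{equation}\label{eq:steinberg}
\rho a=\rho e+d(a+e).
\end{equation}
Indeed, if $a\in S_j(L)$, take $e=a$. Otherwise $a$ is the class of $y(1+x)$, with $x$ and $y$ nonzero sums of $2^j$ squares. Let $d$ and $e$ be the classes of $x$ and $y$; then \eqref{eq:steinberg} is the relation $(-x)(1+x)=0$.

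\begin{lemma}\label{le:ntn}
If $p=2$, then $B[2]=NV$ and $N/TN$ is finite.
\end{lemma}

\begin{proof}
If $\sqrt{-1}\in K$, then $N=V$ and the assertions are clear. Assume that $\sqrt{-1}\notin K$. The characteristic is then zero, since otherwise $F(\mu_{2^\infty})/F$ would be procyclic and equal to $K/F$.

A class $a\in V$ is twice a character exactly when $a^2=0$, so $N=S_1(K)$. Likewise, $B[2]$ is the kernel on $H^2(K)$ of the Bockstein map for $\mu_4$. This map differs by multiplication by $\rho$ from the Bockstein map for $\mu_4^{\otimes2}$, which vanishes on symbols. So $B[2]=NV$ by (ii).

We prove the second assertion in three steps. First, $(\rho S_2(K))^G$ is finite. By \eqref{eq:steinberg}, $\rho(S_2(K)\cap U)\subset NU+NN$. Since $U$ has finite index in $V$, both $NN$ and $\rho S_2(K)$ lie in the sum of $NU$ and a finite group. Now apply Lemma~\ref{le:nu}.

Second, let $Z_j$ be the kernel of $\rho^j$ on $H^2(F)$ and $Z_\infty=\bigcup_jZ_j$. We show that $Z_\infty/Z_1$ is finite. Restriction from $H^2(F)$ to $H^2(K)^G$ has finite kernel by \eqref{eq:hs1}. So $\rho S_2(F)$ is finite by the first step. For $d\in S_1(F)$ the group $dH^1(F)$ is also finite, by Lemma~\ref{le:nu}, since the classes restricting into $U$ have finite index in $H^1(F)$. As $da^2=d\rho a=0$ for $a\in H^1(F)$, it follows from (i) that the whole ideal $dH^*(F)$ is finite.

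By \eqref{eq:steinberg}, each element of $\rho S_2(F)$ lies in such an ideal. Hence $\rho S_2(F)$ generates a finite ideal $\mathfrak a$ of $H^*(F)$. For $j\ge2$, multiplying \eqref{eq:steinberg} by $\rho^{j-1}$ gives $\rho^ja=\rho^{j-1}d(a+e)$. By induction, $\rho^jS_{j+1}(F)\subset\mathfrak a$ for all $j\ge1$. By (ii), multiplication by $\rho^j$ then embeds $Z_{j+1}/Z_j$ in $\mathfrak a\cap H^{j+2}(F)$. Since $\mathfrak a$ is finite, so is $Z_\infty/Z_1$.

Third, consider the exact sequence
\begin{equation*}
V^G\to(V/N)^G\to N/TN\to V/TV.
\end{equation*}
It remains to show that the first map has finite cokernel. Let $c\in K^*$ represent an element of $(V/N)^G$. Multiplying $c$ by a square, we may assume that its trace from a finite layer of $K/F$ is nonzero. Each conjugate of $c$ is $c$ times a sum of two squares in $K$, so $\Tr(c)/c$ is a sum of squares. Modulo $V^G$, we may therefore assume that $c$ is a sum of squares.

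Since $\rho$ embeds $V/N$ in $H^2(K)$, it suffices to show that the group $\Sigma=(\rho\bigcup_jS_j(K))^G$ is finite. By \eqref{eq:hs1}, an element of $\Sigma$ is the restriction of some $\beta\in H^2(F)$. Every real closure of $F$ contains $K$, because $G$ is torsion-free. So $\beta$ vanishes over every real closure, and $\beta\in Z_\infty$ by (iii). By the second step, the elements of $\Sigma$ coming from $Z_1$ have finite index in $\Sigma$. They are killed by $\rho$, so they lie in the finite group $(\rho S_2(K))^G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:finite}]
(1) By Lemma~\ref{le:ntn}, $N=N_1\oplus N_0$ with $N_1$ $T$-divisible and $N_0$ finite, and
\begin{equation*}
B[2]=N_1V+NU+N_0V_0.
\end{equation*}
The first two terms are $T$-divisible and the third is finite. So $H^1(G,B[2])=B[2]/TB[2]$ is finite. As $B$ is divisible, $B^G/2B^G$ embeds in this group. Hence $D(B^G)$ has finite index in $B^G$, and $B^G$ has finite rank. Restriction maps $2\Br(F)_2$ into $B^G$, with kernel inside $\Br(K/F)$, which has rank at most $s$.

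(2) Here $N=H^1(K,\Z/p\Z)$ and $\Br(K/F)=0$. By Lemma~\ref{le:nu}, every cyclic algebra of degree $p$ over $F$ is split by $K$, and hence is split. These algebras generate $\Br(F)[p]$ for $p=3$ \cite{M1} and for $p=5$ \cite{Mat}.
\end{proof}

\section{Proof of Main Theorem}\label{se:proof}

\begin{proof}
Suppose that (a) and (b) hold. By Proposition~\ref{pr:sum}, it suffices to realize each nonzero $A_p$ in characteristic zero.

If $p$ is odd, then $A_p=B\oplus\Q_p/\Z_p$ by (a). The group $B$ is full, and Proposition~\ref{pr:primary} applies.

Let $p=2$. The rank of $D(A_2)$ is infinite. This follows from (b) if $2A_2/4A_2$ is infinite; otherwise $2A_2$, which has infinite rank, is the sum of a divisible group and a finite group. Let $W$ be a complement of $A_2[2]\cap2A_2$ in $A_2[2]$. It is bounded and pure, so $A_2=W\oplus B$, where $B$ is full and $B[2]\subset2B$. Multiplication by 2 gives $B/2B\cong2A_2/4A_2$. By (b), the divisible group $D$ of Proposition~\ref{pr:primary} therefore satisfies $B\oplus D\cong B$. So $B$ is a Brauer group.

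If $W$ is finite, it is a finite sum of copies of $\Br(\mathbb R)$. If $W$ is infinite, let $L$ be a real closed field of cardinality $|W|$. The Auslander-Brumer-Faddeev theorem \cite[\S6.4]{GS} gives
\begin{equation*}
\Br(L(t))\cong\Br(L)\oplus\bigoplus_{a\in L}\X(L)\cong W.
\end{equation*}
In either case $A_2$ is a Brauer group by Proposition~\ref{pr:sum}.

Conversely, let $A=\Br(F)$. Proposition~\ref{pr:finite}(2) gives (a) at 3 and 5. If $A_2\ne0$, then $2A_2$ has infinite rank, and so does $D(A_2)$ by Proposition~\ref{pr:finite}(1). For countable $A_2$ this implies (b).
\end{proof}

\begin{proof}[Proof of Corollary]
Given a reduced torsion group $R$, choose an infinite cardinal $\kappa\ge|R|$, and apply the Main Theorem to the direct sum of $R$ and $\kappa$ copies of $\Q/\Z$. In the second assertion $R\oplus D$ is full. When $p=2$ the group $2R/4R$ is countably infinite, since $2R$ is reduced and infinite, so (b) says that $D$ has infinite rank.
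\end{proof}

\end{document}
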